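\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of type II singularities for K\"ahler--Ricci flow on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miao and Tian that the K\"ahler--Ricci flow on every Fano threefold in the Mori--Mukai family No.~2.23 is of type II and has a singular limit. Holomorphic vector fields are excluded because a skew-symmetric matrix has even rank. K\"ahler--Einstein metrics are excluded by one explicit family of potentials and an involution. The proof needs no K-stability theory, no computation of volume functions and no division into cases.
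\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Ham82} is one of the main tools in the search for canonical metrics. On a Fano manifold $X$, with a K\"ahler form $\omega_0\in 2\pi c_1(X)$ as initial value, it is studied in the normalized form
\begin{equation}\label{eq:KRF}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+\omega(t),\qquad \omega(0)=\omega_0 .
\end{equation}
By a theorem of Cao \cite{Cao85}, the solution exists for all time. The self-similar solutions come from \emph{K\"ahler--Ricci solitons}, the K\"ahler metrics with $\Ric(\omega)-\omega=L_\xi\omega$ for a holomorphic vector field $\xi$. The solitons with $\xi=0$ are the K\"ahler--Einstein metrics.

The behavior of \eqref{eq:KRF} at infinity was predicted by the Hamilton--Tian conjecture \cite{Tia97}. It was proved by Tian and Zhang \cite{TZ16} in dimension three, and by Chen and Wang \cite{CW20} and Bamler \cite{Bam18} in general. We use it in the following form, for which see also \cite[\S1 and \S3.2]{CSW18}.

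\begin{theorem}[\cite{TZ16,CW20}]\label{thm:HT}
Every sequence $t_i\to\infty$ has a subsequence along which $(X,\omega(t_i))$ has a Gromov--Hausdorff limit $X_\infty$, and $X_\infty$ is a $\mathbb{Q}$-Fano variety. Over the smooth locus of $X_\infty$, the metrics and the complex structures converge smoothly up to diffeomorphisms, and the limit metric is a K\"ahler--Ricci soliton.
\end{theorem}

A solution of \eqref{eq:KRF} with unbounded curvature is said to be of \emph{type II}. The first such solutions were found by Li, Tian and Zhu \cite{LTZ24} on group compactifications of dimension at least six. Miao and Tian then found examples in dimension three, the smallest possible. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[\cite{MT22}]\label{thm:main}
Let $X$ be any member of the Mori--Mukai family No.~2.23 and let $\omega_0\in2\pi c_1(X)$ be any K\"ahler form. Then the solution of \eqref{eq:KRF} is of type II, and every limit $X_\infty$ is a singular $\mathbb{Q}$-Fano variety.
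\end{theorem}

Miao and Tian observed that a smooth limit would belong to the same family. This reduces Theorem \ref{thm:main} in a few lines to the next statement, and we keep their reduction.

\begin{theorem}[\cite{MT22}]\label{thm:nosoliton}
No member of family No.~2.23 carries a K\"ahler--Ricci soliton.
\end{theorem}

The work lies in showing that these threefolds have neither holomorphic vector fields nor K\"ahler--Einstein metrics. The first fact is due to Cheltsov, Przyjalkowski and Shramov \cite{CPS19}. Their proof and the one in \cite{MT22} treat two subfamilies separately, in normal forms. The second fact is due to Fujita \cite[Lemma 9.9]{Fuj16}. In \cite{MT22}, following Fujita, one finds the Zariski decompositions along a ray of divisor classes, computes and integrates their volumes, and obtains $\beta=-1/12$. One then applies the valuative criterion for K-stability and the theorem that K\"ahler--Einstein Fano manifolds are K-semistable. Later, Miao and Wang \cite{MW24} identified the limits $X_\infty$. This gives a second proof of Theorem \ref{thm:main} and much more, but it needs weighted K-stability and weighted Abban--Zhuang estimates.

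We prove both facts directly, for all members at once. The first comes down to the parity of the rank of a skew-symmetric matrix (Lemma \ref{lem:fields}). For the second, we insert explicit potentials into the classical Moser--Trudinger inequality of Ding and Tian (Lemma \ref{lem:noKE}). The growth rate of their energy is an integral over a limit cycle, and its sign can be seen without evaluating it. On one component the integrand is odd under an involution, and on all the others it is nonnegative. This argument is the main contribution of the note.

\section{The threefolds of family No.~2.23}

By \cite{MM81} (see also \cite[\S12.3]{IP99}), a member of the family is the blow-up $\pi\colon X\to Q$ of a smooth quadric $Q\subset\PP^4$ along a smooth elliptic quartic curve $C$, cut out on $Q$ by a hyperplane and a second quadric. The curve $C$ spans this hyperplane, since a smooth plane quartic has genus three.

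Choose coordinates $[z:x]=[z:x_1:\dots:x_4]$ in which the hyperplane is $\{z=0\}$ and $[1:0]\notin Q$. Then
\[
Q=\{z^2+z\,\ell(x)+f(x)=0\},\qquad C=Q\cap\{z=q(x)=0\},
\]
where $\ell$ is a linear form and $f,q$ are quadratic forms. We identify $H=Q\cap\{z=0\}$ with the surface $\{f=0\}\subset\PP^3$. Since $Q$ is smooth, $f$ has rank at least three. Thus $H$ is reduced and irreducible, though it may be singular. If $E$ is the exceptional divisor and $A=\pi^*\OO_Q(1)$, then $-K_X=3A-E$.

\subsection{Threefolds in family No.~2.23 have no vector fields}

The next lemma is known, and its reduction to automorphisms fixing $C$ pointwise is taken from \cite[\S2]{CPS19}. The rank argument at the end replaces the normal forms.

\begin{lemma}\label{lem:fields}
Every holomorphic vector field on $X$ is zero.
\end{lemma}

\begin{proof}
The connected group $\Aut^0(X)$ preserves the line bundle $A$. It therefore acts faithfully on $\PP^4$, preserving $Q$ and $C$. Being a connected linear algebraic group, it acts trivially on the elliptic curve $C$. So a vector field on $X$ is given by a $5\times5$ matrix $M$ which is skew-symmetric for the bilinear form $\langle\cdot,\cdot\rangle$ of $Q$ and has every point of $C$ as an eigenvector.

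Since $C$ is irreducible and spans $\{z=0\}$, the matrix $M$ acts on this hyperplane as a scalar $\lambda$. Take a vector $a$ in the hyperplane with $\langle a,a\rangle\ne0$. Then $0=\langle Ma,a\rangle=\lambda\langle a,a\rangle$, so $\lambda=0$ and $M$ has rank at most one. The rank of a skew-symmetric matrix is even, hence $M=0$.
\end{proof}

\subsection{Threefolds in family No.~2.23 are not K\"ahler--Einstein}

We use two classical facts.

\smallskip
(i) \emph{The Ding--Tian inequality} (\cite{DT92a}; see also \cite[\S1]{BB22}). Let $\omega$ be a K\"ahler form with $\Ric(\omega)=\omega$ on a compact $n$-fold. Put $V=\int\omega^n$ and $\omega_\varphi=\omega+\ddbar\varphi$. The Monge--Amp\`ere energy $\EE$ is defined on smooth functions by
\[
\EE(0)=0,\qquad \frac{d}{dt}\EE(\varphi_t)=\frac1V\int\dot\varphi_t\,\omega_{\varphi_t}^n .
\]
Every smooth $\varphi$ with $\omega_\varphi\ge0$ satisfies
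\begin{equation}\label{eq:DT}
\EE(\varphi)+\log\Big(\frac1V\int e^{-\varphi}\omega^n\Big)\le0 .
\end{equation}
(The usual statement assumes $\omega_\varphi>0$. Apply it to $(1-\varepsilon)\varphi$ and let $\varepsilon\to0$.)

\smallskip
(ii) \emph{Compactness of cycles} (\cite{Bis64}; see \cite[\S\S15--16]{Chi89}). On a compact K\"ahler manifold, a sequence of nonzero effective analytic $k$-cycles of bounded volume has a subsequence converging, as currents, to an effective $k$-cycle $Z$. The supports converge to the support of $Z$ in the Hausdorff sense.

\begin{lemma}\label{lem:noKE}
There is no K\"ahler--Einstein metric on $X$.
\end{lemma}

\begin{proof}
Suppose that $\Ric(\omega)=\omega$. We construct potentials that violate \eqref{eq:DT}.

\smallskip
\emph{Step 1: the potentials.} Write the points of $\PP^3\times\PP^5$ as $([x],[u:y:v])$, with $x,y\in\mathbb{C}^4$ and $u,v\in\mathbb{C}$. Give this product the K\"ahler form $\Omega=\ddbar\log|x|^2+\ddbar\log(|u|^2+|y|^2+|v|^2)$. For $t\ge0$, define
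\[
\Phi_t\colon X\to\PP^3\times\PP^5,\qquad [z:x]\mapsto\big([x],\,[e^{-t}q(x):zx:e^{t}z^2]\big).
\]
Since $x\neq0$ on $Q$, the quadrics $q,zx_1,\dots,zx_4,z^2$ generate the ideal sheaf of $C$ in $Q$. Hence $\Phi_t$ is a morphism, and $\Phi_t^*\OO(1,1)=A+(2A-E)=-K_X$. So $\Phi_0^*\Omega=\omega_\psi$ for a smooth function $\psi$. The smooth functions
\[
\varphi_t=\psi+\log\frac{e^{-2t}|q|^2+|z|^2|x|^2+e^{2t}|z|^4}{|q|^2+|z|^2|x|^2+|z|^4}
\]
on $X$ then satisfy
\[
\omega_{\varphi_t}=\Phi_t^*\Omega\ge0,\qquad \dot\varphi_t=2\,h\circ\Phi_t,\qquad\text{where}\quad h=\frac{|v|^2-|u|^2}{|u|^2+|y|^2+|v|^2}.
\]

\smallskip
\emph{Step 2: the second term of \eqref{eq:DT} is bounded below.} Take a smooth point of $H\setminus C$ and an affine chart $x_j=1$ containing it. On a small polydisc in $X$ around this point, $z$ is one of the coordinates and $|q|$ is bounded away from zero. For large $t$, the part of the polydisc where $|z|\le e^{-t}$ has volume at least $ce^{-2t}$, and $e^{-\varphi_t}\ge ce^{2t}$ there, with $c>0$ independent of $t$. Therefore $\int_Xe^{-\varphi_t}\omega^3\ge c^2$.

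\smallskip
\emph{Step 3: the first term of \eqref{eq:DT} tends to $+\infty$.} The effective $3$-cycles $Z_t=(\Phi_t)_*[X]$ satisfy $\int_{Z_t}\Omega^3=V$ and
\[
\frac{d}{dt}\EE(\varphi_t)=\frac2V\int_{Z_t}h\,\Omega^3 .
\]
Choose $t_i\to\infty$ realizing the lower limit of this derivative. By (ii), we may assume that $Z_{t_i}$ converges to an effective $3$-cycle $Z$. It suffices to show that $\int_Zh\,\Omega^3>0$.

Each $Z_t$ lies in the conic bundle
\[
W=\big\{([x],[u:wx:v])\ :\ w\in\mathbb{C},\ uv=w^2q(x)\big\}
\]
over $\PP^3$. Multiplying the equation of $Q$ by $e^{-t}q(x)$ shows that the points of $Z_t$ also satisfy
\[
e^{-2t}q(x)\,v+e^{-t}q(x)\,\ell(y)+f(x)\,u=0 .
\]
Hence $Z$ is supported in $W\cap\{f(x)\,u=0\}$.

The threefold $N=W\cap\{f=0\}$ is irreducible. Indeed, it is a divisor in a $\PP^2$-bundle over the irreducible surface $H$, its fibers over $H\setminus C$ are smooth conics, and its part over $C$ has dimension two. So every component of $Z$ either equals $N$ or lies in $\{u=0\}$. Now we make three observations.
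\begin{itemize}
\item The involution $u\leftrightarrow v$ preserves $N$ and $\Omega$ and changes the sign of $h$. Thus $\int_Nh\,\Omega^3=0$.
\item On $\{u=0\}$ we have $h\ge0$. Thus every other component contributes a nonnegative amount.
\item The threefold $P=\PP^3\times\{[0:0:1]\}$, on which $h=1$, is a component of $Z$. Indeed, if $f(x)\ne0$, then $[z:x]\in Q$ for some $z\ne0$, and $\Phi_t([z:x])\to([x],[0:0:1])$. These limit points are dense in $P$.
\end{itemize}
It follows that $\int_Zh\,\Omega^3\ge\int_P\Omega^3>0$, and so $\EE(\varphi_t)\to+\infty$. Together with Step 2, this contradicts \eqref{eq:DT}.
\end{proof}

\begin{remark}
Several ingredients of this proof come from earlier work. The strict transform of $H$ is Fujita's destabilizing divisor \cite{Fuj16}. Rescaling $z$ gives the degeneration to the blow-up of a quadric cone that is used in \cite{MW24} and credited there to Yuchen Liu. Reading the slope of an energy functional on the limit of a one-parameter subgroup goes back to Ding and Tian \cite{DT92b}. Conic bundles such as $N$, with their involution, appear in the study of Casagrande--Druel varieties \cite{CDFKM}. What we add is the choice of $\Phi_t$. Because its first factor forgets $z$, the limit breaks into a symmetric part and a part on which $h$ has a sign.
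\end{remark}

\section{Proofs of Theorems \ref{thm:nosoliton} and \ref{thm:main}}

Both deductions follow \cite{MT22}. In the second, smooth convergence takes the place of the algebraic family used there.

\begin{proof}[Proof of Theorem \ref{thm:nosoliton}]
By Lemma \ref{lem:fields}, the vector field of a soliton on $X$ vanishes. The soliton is then a K\"ahler--Einstein metric, which Lemma \ref{lem:noKE} excludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a limit $X_\infty$ is smooth. By Theorem \ref{thm:HT}, it is a Fano threefold with a K\"ahler--Ricci soliton, and there are diffeomorphisms $F_i\colon X_\infty\to X$ such that the complex structures $F_i^*J_X$ converge to $J_{X_\infty}$. In particular $F_i^*c_1(X)=c_1(X_\infty)$ for large $i$. So $X_\infty$ shares with $X$ the invariants $b_2=2$, $b_3=2$ and $c_1^3=30$.

In the classification \cite{MM81,IP99}, the families with $b_2=2$ and $c_1^3=30$ are Nos.~2.22, 2.23 and 2.24, and the first and the last have $b_3=0$. Thus $X_\infty$ is a member of family No.~2.23 with a soliton, contrary to Theorem \ref{thm:nosoliton}. Hence every limit is singular.

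Finally, suppose that the curvature of $\omega(t)$ is bounded. Perelman's estimates \cite{ST08} bound the diameter from above, and the volume is constant. Hamilton's compactness theorem \cite{Ham95} then gives a sequence $t_i\to\infty$ along which $(X,\omega(t_i))$ converges smoothly to a compact K\"ahler manifold. This is a smooth limit, which we have just ruled out. So the solution is of type II.
\end{proof}

\begin{thebibliography}{CDFKM23}

\bibitem[Bam18]{Bam18} R.~Bamler, \emph{Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. \textbf{188} (2018), 753--831.

\bibitem[BB22]{BB22} R.~Berman and B.~Berndtsson, \emph{Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 595--645.

\bibitem[Bis64]{Bis64} E.~Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. \textbf{11} (1964), 289--304.

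\bibitem[Cao85]{Cao85} H.-D.~Cao, \emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math. \textbf{81} (1985), 359--372.

\bibitem[CDFKM23]{CDFKM} I.~Cheltsov, T.~Duarte Guerreiro, K.~Fujita, I.~Krylov and J.~Martinez-Garcia, \emph{K-stability of Casagrande--Druel varieties}, arXiv:2309.12522.

\bibitem[Chi89]{Chi89} E.~M.~Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem[CPS19]{CPS19} I.~Cheltsov, V.~Przyjalkowski and C.~Shramov, \emph{Fano threefolds with infinite automorphism groups}, Izv. Math. \textbf{83} (2019), 860--907.

\bibitem[CSW18]{CSW18} X.~Chen, S.~Sun and B.~Wang, \emph{K\"ahler--Ricci flow, K\"ahler--Einstein metric, and K-stability}, Geom. Topol. \textbf{22} (2018), 3145--3173.

\bibitem[CW20]{CW20} X.~Chen and B.~Wang, \emph{Space of Ricci flows (II), Part B: Weak compactness of the flows}, J. Differential Geom. \textbf{116} (2020), 1--123.

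\bibitem[DT92a]{DT92a} W.~Ding and G.~Tian, \emph{The generalized Moser--Trudinger inequality}, in Nonlinear Analysis and Microlocal Analysis, World Scientific, 1992, 57--70.

\bibitem[DT92b]{DT92b} W.~Ding and G.~Tian, \emph{K\"ahler--Einstein metrics and the generalized Futaki invariant}, Invent. Math. \textbf{110} (1992), 315--335.

\bibitem[Fuj16]{Fuj16} K.~Fujita, \emph{On K-stability and the volume functions of $\mathbb{Q}$-Fano varieties}, Proc. Lond. Math. Soc. \textbf{113} (2016), 541--582.

\bibitem[Ham82]{Ham82} R.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[Ham95]{Ham95} R.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem[IP99]{IP99} V.~Iskovskikh and Yu.~Prokhorov, \emph{Fano Varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

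\bibitem[LTZ24]{LTZ24} Y.~Li, G.~Tian and X.~Zhu, \emph{Singular limits of K\"ahler--Ricci flow on Fano $G$-manifolds}, Amer. J. Math. \textbf{146} (2024).

\bibitem[MM81]{MM81} S.~Mori and S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. \textbf{36} (1981), 147--162; erratum, \textbf{110} (2003), 407.

\bibitem[MT22]{MT22} M.~Miao and G.~Tian, \emph{A note on K\"ahler--Ricci flow on Fano threefolds}, arXiv:2210.15263.

\bibitem[MW24]{MW24} M.~Miao and L.~Wang, \emph{Optimal degenerations of K-unstable Fano threefolds}, arXiv:2401.13999.

\bibitem[ST08]{ST08} N.~Sesum and G.~Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu \textbf{7} (2008), 575--587.

\bibitem[Tia97]{Tia97} G.~Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

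\bibitem[TZ16]{TZ16} G.~Tian and Z.~Zhang, \emph{Regularity of K\"ahler--Ricci flows on Fano manifolds}, Acta Math. \textbf{216} (2016), 127--176.

\end{thebibliography}

\end{document}
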